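\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ip}[1]{\langle #1\rangle}
\newcommand{\Norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Asymptotic properties of the self-repelling polymer driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
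Let $\{B_t\}_{t\ge0}$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H$. Let $X$ be the process driven by $B$ and repelled by the gradient of its own smoothed occupation measure, started from the stationary initial profile. For $d=1$ the self-interaction is the smoothed derivative of the self-intersection local time of $X$. For every strength of the interaction, we prove a phase transition at $H_c=\frac23$ if $d=1$, and at $H_c=\frac12$ if $d\ge2$. Above $H_c$, the process $X$ has the same scaling limit as $B$. If moreover $d=1$, the difference $X-B$, renormalized by $t^{\frac H2-1}$, converges to fractional Brownian motion in Brownian scenery. Below $H_c$, the process $X$ spreads faster than $B$, with exponent exactly $\frac12$ when $d\ge2$. For $d=1$ we also construct solutions of the equation without smoothing in the range $H<\frac34$.
\end{abstract}

\section{Introduction}

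Let $B=\{B_t\}_{t\ge0}$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $p_\varepsilon$ be the centered Gaussian density of variance $\varepsilon$. For $d=1$ and a continuous path $x$, put
\begin{equation}\label{alpha}
\alpha_{\varepsilon,t}(x):=\int_0^t\int_0^s p_\varepsilon'(x_s-x_u)\,\dd u\,\dd s .
\end{equation}
The limit of $\alpha_{\varepsilon,t}(B)$ as $\varepsilon\to0$ is the derivative of the self-intersection local time. For Brownian motion it goes back to Rogers and Walsh \cite{RW} and Rosen \cite{Ro}. Jung and Markowsky \cite{JM} showed that it exists when $H<\frac23$. Jaramillo and Nualart \cite{JN} proved that $\varepsilon^{\frac32-\frac1H}\alpha_{\varepsilon,t}(B)$ is asymptotically Gaussian when $H>\frac23$, and Yu \cite{Yu} treated $H=\frac23$. By self-similarity, these results also describe fixed $\varepsilon$ and large $t$. If $H<\frac23$, then $\alpha_{\varepsilon,t}(B)$ is of order $t^{2-2H}$, which is much larger than $B_t$. If $H>\frac23$, it is of the same order $t^H$ as $B_t$.

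Up to its sign, \eqref{alpha} is the total push that a path receives from the slope of its own local time. Letting this force act on the path leads to the polymer equation
\begin{equation}\label{sde}
X_t=B_t-\int_0^t\Big(\xi(X_s)+\int_0^s\nabla V(X_s-X_u)\,\dd u\Big)\dd s .
\end{equation}
Here $V$ is a positive definite kernel and $\xi$ is the gradient of the initial profile. For $d=1$ and $V=\beta p_\varepsilon$, the double integral is $\beta\alpha_{\varepsilon,t}(X)$. As is customary, we take for $\xi$ the Gaussian field, independent of $B$, that makes the profile seen from $X$ stationary. It is defined in \eqref{cov}.

For $H=\frac12$, equation \eqref{sde} is the self-repelling Brownian polymer of \cite{NRW,DR}, a continuous version of the true self-avoiding walk \cite{APP}. In dimension one it is expected to grow like $t^{2/3}$, as the true self-repelling motion of T\'oth and Werner \cite{TW} does. Tarr\`es, T\'oth and Valk\'o \cite{TTV} found the stationary law and placed the mean square displacement between $t^{5/4}$ and $t^{3/2}$, the lower bound holding in the sense of Laplace transforms. The planar case is studied in \cite{TV,CG}, a central limit theorem for $d\ge3$ is proved in \cite{HTV}, and Giles and Gr\"afner \cite{GG} constructed the one-dimensional process with $V=\delta_0$. All of these works use the Markov property of the noise. For $H\ne\frac12$, the case of a linear force was studied by Yan, Sun and Lu \cite{YSL}. A variant in which the force comes from the mean occupation density has been investigated in physics, where a transition at $H=\frac2{d+2}$ is predicted (see \cite{BJMV} and its references). We know of no earlier theorem on the large scale behavior of \eqref{sde} with $H\neq\frac12$ and a short range kernel.

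The purpose of this paper is to locate the transition of \eqref{sde} in every dimension, with no smallness assumption on $V$. Set
\[
H_c:=\tfrac23\ \text{ if } d=1,\qquad H_c:=\tfrac12\ \text{ if } d\ge2,\qquad \varrho_t:=\sup_{s\le t}\E[|X_s|^2]^{1/2}.
\]
We will prove that for $H>H_c$ and almost every $\xi$,
\[
\{T^{-H}X_{Tt}\}_{t\ge0}\stackrel{Law}{\to}\{B_t\}_{t\ge0},\qquad\text{when } T\to\infty
\]
(see Theorem \ref{thm:first}). For $d=1$ we also identify the next term:
\[
T^{\frac H2-1}(X_{Tt}-B_{Tt})\stackrel{Law}{\to}\Big(\int_\R V\Big)^{1/2}\int_\R L_t(x)\,W(\dd x),
\]
where $L$ is the local time of $B$ and $W$ is an independent Brownian motion (see Theorem \ref{thm:second}).

For $H<H_c$ the ratio $\varrho_t/t^H$ diverges (see Theorem \ref{thm:size}). If $d=1$, then $\varrho_t\ge ct^{2/3}$, and this order is exact at the critical point $H=\frac23$. If $d\ge3$, then $\varrho_t$ is of exact order $t^{1/2}$, and the same holds for $d=2$ up to a power of $\log t$. Thus the size exponent is $\max(H,\frac12)$ for all $d\ge2$. It agrees with the mean-field value $\max(H,\frac2{d+2})$ in the plane, but not when $d\ge3$ and $H<\frac12$.

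Finally, let $d=1$, $V=\beta p_\varepsilon$ and $H<\frac34$, $H\ne\frac12$. We show that the solutions are tight as $\varepsilon\to0$ and that every limit point solves the singular equation (see Theorem \ref{thm:uv}). This includes a range of $H$ in which $\alpha_{\varepsilon,t}(B)$ diverges.

It may be unexpected that the limit for $H>\frac23$ is $B$ itself, since by \cite{JN} the self-interaction evaluated along $B$ is as large as $B$. The reason is that the stationary law of \cite{TTV} is preserved by \eqref{sde} for \emph{every} driving path. In particular $\E[X_t\mid B]=B_t$, and the whole difficulty is to bound the variance of $X_t-B_t$.

To do so, we write $B$ as a superposition of Ornstein--Uhlenbeck processes, as in \cite{CC}, and use the resolvent method on Wiener chaos of \cite{LQSY,TTV,HTV}. The usual bound by the symmetric part of the generator does not suffice. For $H>\frac12$ that part does not act on the profile at all, and for small $H$ it is too weak. We recover the missing dissipation with correctors like those used for kinetic equations in \cite{DMS}, choosing a different band of the noise for each wave number. For $H<\frac12$ the profile itself plays the role of that band. Each corrector raises the order of the chaos by two. The hierarchy is closed by an inequality of the form $K_n\le Cn^CK_{n+2}^{\vartheta}$ with $\vartheta<1$, which loses no power of $t$.

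Several questions are not settled here. We do not obtain the exact exponent for $d=1$ and $H<\frac23$, the limit laws for $H\le H_c$, or uniqueness for the singular equation. Nor do we treat the initial condition $\xi=0$.

Section \ref{sec:prelim} introduces the stationary profile and the chaos decomposition of the generator. The variance of $X_t-B_t$ is estimated in Section \ref{sec:var}, and the theorems are stated and proved in Section \ref{sec:limit}. The estimates behind them are collected in Section \ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$, $H$ and $V$.

\subsection{Fractional Brownian motion}

The coordinates of $B$ are independent centered Gaussian processes with stationary increments and variance $t^{2H}$. For $H\ne\frac12$ there is $c_H>0$ such that, for $t>0$,
\begin{align*}
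H(2H-1)t^{2H-2}&=\int_0^\infty e^{-\theta t}\nu(\dd\theta),& \nu(\dd\theta)&:=c_H\theta^{1-2H}\dd\the,&&\text{if } H>\tfrac12,\\
t^{2H}&=2\int_0^\infty(1-e^{-\theta t})\nu(\dd\theta),& \nu(\dd\theta)&:=c_H\theta^{-1-2H}\dd\theta,&&\text{if } H<\tfrac12 .
\end{align*}
Fix an integer $J\ge2$. For $|j|\le J^2$ let $\theta_j:=2^{j/J}$ and $\sigma_j^2:=\nu((2^{-1/J}\theta_j,\theta_j])$. Let $z_j$ be independent stationary Ornstein--Uhlenbeck processes in $\R^d$ with covariance $e^{-\theta_j|t-s|}\mathrm{Id}$, and put $Z:=\sum_j\sigma_jz_j$. Define
\[
B^J_t:=\int_0^tZ_s\,\dd s\quad\text{if } H>\tfrac12,\qquad B_t^J:=Z_t-Z_0\quad\text{if } H<\tfrac12 .
\]
The covariance of $B^J$ converges to that of $B$, and $\E[|B^J_t-B^J_s|^2]\le C|t-s|^{2H}$. Hence $B^J\to B$ in law, locally uniformly, as $J\to\infty$.

If $H>\frac12$ and $2^{-J}\le\theta\le2^{J-1}$, then
\begin{equation}\label{bands}
\sum_{\theta_j\le2\theta}\sigma_j^2\le C\theta^{2-2H},\qquad
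\sum_{\theta<\theta_j\le2\theta}\sigma_j^2\ge c\,\theta^{2-2H},\qquad
\sum_{\theta_j>\theta}\frac{\sigma_j^2}{\theta_j}\le C\theta^{1-2H}.
\end{equation}
If $H<\frac12$, we call $z_j$ \emph{slow} when $\theta_j\le1$ and \emph{fast} otherwise, and we write $Y:=\sum_{\theta_j\le1}\sigma_jz_j$. In this case
\begin{equation}\label{slow}
\sum_{\theta_j>1}\sigma_j^2+\sum_{\theta_j\le1}\theta_j\sigma_j^2\le C,\qquad
\E[|Y_t-Y_0|^2]\ge c\,t^{2H}\quad\text{for } 1\le t\le2^{J-1}.
\end{equation}

\subsection{The profile seen from the polymer}

We assume that $V$ is a radial Schwartz function whose Fourier transform satisfies $\hat V\ge0$ and $\hat V(0)=\int V>0$. Put $m(\dd q):=(2\pi)^{-d}\hat V(q)\dd q$. Let $\xi:\R^d\to\R^d$ be the smooth centered Gaussian field with covariance
\begin{equation}\label{cov}
\E[\xi_i(x)\xi_l(y)]=\int_{\R^d}\frac{q_iq_l}{|q|^2}\,e^{\ii q\cdot(x-y)}\,m(\dd q),
\end{equation}
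and let $\Q$ be its law. For $d=1$ the covariance is simply $V(x-y)$. The field $\xi$ grows at most linearly and $\nabla V$ is bounded. Therefore \eqref{sde} has a unique global solution when $B$ is replaced by any continuous path starting from $0$. Define
\[
\eta_t(x):=\xi(X_t+x)+\int_0^t\nabla V(X_t+x-X_u)\,\dd u,\qquad
D_t:=X_t-B_t=-\int_0^t\eta_s(0)\,\dd s .
\]

We discretize the profile as well. Let $m_J$ give mass $(2\pi J)^{-d}\hat V(q)$ to each $q\in J^{-1}\Z^d$ with $0<|q|\le J$, and discard the points of mass zero. The moments of $m_J$ are bounded uniformly in $J$, and
\begin{equation}\label{balls}
m_J(|q|\le k)\le Ck^d\quad(k>0),\qquad m_J(|q-q_0|\le k)\le Ck^d\quad(k\ge J^{-1},\ q_0\in\R^d),
\end{equation}
with $C$ depending only on $d$ and $\sup\hat V$. Let $V_J(x):=\int e^{\ii q\cdot x}m_J(\dd q)$, and let $\xi^J$, with law $\Q_J$, be defined by \eqref{cov} with $m_J$ in place of $m$. As $J\to\infty$, we have $V_J\to V$ in $C^2_{\rm loc}$ and $\xi^J\to\xi$ in law in $C^1_{\rm loc}$. By Skorokhod's representation and Gronwall's lemma, the solution $(X^J,\eta^J)$ built from $(V_J,\xi^J,B^J)$ converges in law, locally uniformly, to $(X,\eta)$.

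\begin{lemma}\label{lem:stat}
Replace $B$ in \eqref{sde} by a deterministic continuous path $b$. Then $\eta_t$ has law $\Q$ for every $t\ge0$. The same holds for $V_J$, $\xi^J$ and $\Q_J$.
\end{lemma}

\begin{proof}
By the approximation just described, it is enough to consider a finite $J$ and $b\in C^1$. Choose one point $q$ from each pair $\pm q$ in the support of $m_J$, and let $w_q:=m_J(\{q\})$. Then $\eta_t$ is the gradient of $\sum_q(u_q\cos q\cdot x+v_q\sin q\cdot x)$. Under $\Q_J$ the coefficients $u_q,v_q$ are independent centered Gaussian variables of variance $2w_q/|q|^2$. They evolve according to
\[
\dot u_q=(q\cdot\dot X)v_q+2w_q,\qquad \dot v_q=-(q\cdot\dot X)u_q,\qquad \dot X=\dot b-\sum_q q\,v_q .
\]
The divergence of this vector field is $\sum_q|q|^2u_q$. The derivative along it of the logarithm of the Gaussian density is
\[
-\sum_q\frac{|q|^2}{2w_q}(u_q\dot u_q+v_q\dot v_q)=-\sum_q|q|^2u_q .
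\]
The two cancel, so the flow preserves $\Q_J$ by Liouville's theorem.
\end{proof}

It follows that $\eta_t$ has law $\Q$ and is independent of the whole path $B$. The process $X_{t+\cdot}-X_t$ solves \eqref{sde} with data $(\eta_t,B_{t+\cdot}-B_t)$, so $D$ has stationary increments. Moreover,
\begin{equation}\label{orth}
\E[D_t\mid B]=0,\qquad \E[|X_t|^2]=d\,t^{2H}+\E[|D_t|^2],\qquad \E[|D_t|^2]\le Ct^2 .
\end{equation}

For $d=1$ and $\ell>0$ we will also use the high frequency part of the drift,
\begin{equation}\label{Rdef}
R^\ell_t:=\int_0^t\big(\eta_s(0)-(p_{\ell^2}*\eta_s)(0)\big)\dd s
=-D_t-\int_0^t(p_{\ell^2}*\eta_s)(0)\,\dd s .
\end{equation}
By Lemma \ref{lem:stat}, the versions of $D_t$ and $R_t^\ell$ at level $J$ have bounded fourth moments and are Lipschitz in $t$ with values in $L^2$, uniformly in $J$. The tails of the convolution are uniformly small in $L^2$. Hence their second moments converge to those of $D_t$ and $R^\ell_t$, locally uniformly in $t$. It therefore suffices to prove variance estimates for large finite $J$.

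\subsection{Chaos decomposition of the generator}\label{sec:gen}

In this subsection and in Lemmas \ref{lem:corr}--\ref{lem:low}, we fix $\lambda>0$ and $H\neq\frac12$, we take $J\ge J_0(\lambda,d,H,V)$ sufficiently large, and we omit the superscript $J$. All constants are independent of $\lambda$ and $J$.

Let $I_n$ denote the multiple Wiener integrals over the finite dimensional space $L^2(m_J)$, so that
\[
\eta_l(x)=I_1(e_le^{\ii q\cdot x}),\qquad e_l(q):=\ii q_l/|q| .
\]
A polynomial in $\eta$, with complex coefficients, is a finite sum of integrals $I_n$ of symmetric kernels. We refer to the arguments $q_1,\dots,q_n$ of a kernel as its \emph{momenta}. Let $P$ be the operator of multiplication of the kernel by $q_1+\dots+q_n$. The translation $F(\eta)\mapsto F(\eta(\cdot+y))$ is $\tau_y:=e^{\ii y\cdot P}$. We write $\nabla:=\ii P$ and $\Delta:=-|P|^2$, and we denote by $\Pi_k$ the orthogonal projection on $\{|P|\le k\}$.

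Let $a^*(\phi)$ and $a(\phi)$ be the creation and annihilation operators. On polynomials of degree at most $n$, their norms are at most $\sqrt{n+1}\Norm{\phi}_{L^2(m_J)}$. They satisfy
\[
[a(\phi),a^*(\psi)]=\int\psi\bar\phi\,\dd m_J,\qquad
[\nabla_l,a^*(\phi)]=a^*(\ii q_l\phi),\qquad [\nabla_l,a(\phi)]=a(\ii q_l\phi).
\]
Multiplication by $\eta_l(0)$ is $a^*(e_l)+a(e_l)$, and differentiation in the direction of the field $\nabla V_J$ is $a(|q|)$. So, as in \cite{TTV,HTV}, the evolution of $\eta$ in the absence of noise is generated by
\[
\Ac:=-\eta(0)\cdot\nabla+a(|q|)=-\Ac_+-\Ac_-,\qquad
\Ac_+:=\sum_la^*(e_l)\nabla_l,\quad \Ac_-:=\sum_l\nabla_la(e_l).
\]
The moment bounds on $m_J$ give, for $u$ of degree at most $n\ge1$,
\begin{equation}\label{Abound}
\Norm{\Ac_\pm u}\le C\sqrt n\,(\Norm u+\Norm{\nabla u}).
\end{equation}

Consider the Markov process $(z_t,\eta_t)$ if $H>\frac12$, and $(z_t,\eta_t(\cdot-Z_t))$ if $H<\frac12$. In both cases the second component solves an ordinary differential equation driven by $z$, whose flow preserves $\Q_J$. The process is thus stationary, and its law at a fixed time is the product $\mu$ of the standard Gaussian law of $z$ and $\Q_J$. From now on, $\Norm\cdot$ and $\Ip{\cdot,\cdot}$ refer to the complex space $L^2(\mu)$.

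Let $\Gc$ be the generator of this process in $L^2(\mu)$. By a \emph{test function} we mean a smooth function all of whose derivatives have polynomial growth. By It\^o's formula, test functions belong to the domain of $\Gc$, and on them
\[
\Gc=-\Theta+\Kc,\qquad
\Kc:=\begin{cases}Z\cdot\nabla+\Ac&\text{if } H>\frac12,\\ \tau_Z\Ac\tau_{-Z}&\text{if } H<\frac12.\end{cases}
\]
Here $-\Theta$ is the generator of $z$. Thus $\Theta$ multiplies a Hermite polynomial of degree $n_j$ in $z_j$ by $\sum_jn_j\theta_j$. Now reverse time on an interval. The final value of the second component is independent of $z$, the process $z$ is reversible, and the vector field changes sign. Hence test functions also belong to the domain of $\Gc^*$, and $\Gc^*=-\Theta-\Kc$ on them.

Let $\varphi$ be a real, even, bounded function. Put $f:=I_1(\varphi e_1)$ if $H>\frac12$, and $f:=\tau_ZI_1(\varphi e_1)$ if $H<\frac12$. Write $f(s)$ for the value of $f$ along the process. Then $\int_0^tf(s)\dd s$ is the first coordinate of $-D_t$ when $\varphi=1$, and it is $R_t^\ell$ when $d=1$ and $\varphi(q)=1-e^{-\ell^2q^2/2}$. Assuming $f\ne0$, define
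\[
\rho:=(\lambda-\Gc)^{-1}f,\qquad \Ec:=\Ip{f,\rho},\qquad N(g):=\Ec^{-1/2}|\Ip{\rho,g}| .
\]
Then $N$ is a seminorm on $L^2(\mu)$, and $\Ec=N(f)^2$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $N(g)\le\Norm{(\lambda+\Theta)^{-1/2}g}$ for all $g\in L^2(\mu)$.
\item[(b)] For every test function $u$,
\[
\big|N(\Kc u)-\Ec^{-1/2}|\Ip{f,u}|\big|\le\Norm{(\lambda+\Theta)^{1/2}u}.
\]
\item[(c)] $c\,\Ec/\lambda\le\sup_{t\le1/\lambda}\E\big[(\int_0^tf(s)\dd s)^2\big]\le C\,\Ec/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the domain of $\Gc$, the Hermitian form
\[
\mathfrak q(g,u):=\tfrac12\Ip{(\lambda-\Gc)g,u}+\tfrac12\Ip{g,(\lambda-\Gc)u}
\]
satisfies $\mathfrak q(g,g)\ge\lambda\Norm g^2$. We have $\mathfrak q(\rho,\rho)=\Ec$. If $u$ is a test function, then $\mathfrak q(g,u)=\Ip{g,(\lambda+\Theta)u}$. The Cauchy--Schwarz inequality gives
\[
N((\lambda+\Theta)u)\le\Norm{(\lambda+\Theta)^{1/2}u}.
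\]
This is (a) when $g$ is a polynomial, and polynomials are dense. Part (b) follows from the same inequality and the identity $\Ip{f,u}=\Ip{\rho,(\lambda+\Theta+\Kc)u}$.

For (c), Dynkin's formula gives
\[
\int_0^tf(s)\dd s=\rho(0)-\rho(t)+\lambda\int_0^t\rho(s)\dd s+M_t,
\]
where $M$ is a martingale with $\E[M_t^2]=-2t\Ip{\rho,\Gc\rho}\le2t\Ec$. Since $\Norm\rho^2\le\Ec/\lambda$, the upper bound follows. For the lower bound, two integrations by parts yield
\[
\Ec=\frac{\lambda^2}2\int_0^\infty e^{-\lambda t}\,\E\Big[\Big(\int_0^tf(s)\dd s\Big)^2\Big]\dd t .
\]
By stationarity, the expectation is at most $(1+\lambda t)^2$ times the supremum in (c).
\end{proof}

\section{Behavior of the variance of \texorpdfstring{$X_t-B_t$}{X-B}}\label{sec:var}

For $\frac12<H<\frac34$, let $h_*$ be the smaller root of
\begin{equation}\label{root}
2h^2-(7-4H)h+2=0 .
\end{equation}
Evaluating the left-hand side at $h=\frac12,\frac23,1$ shows that $h_*\in(\frac12,1)$ and that $h_*-\frac23$ has the sign of $H-\frac23$. The exponents for large and for small times are
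\[
h_\infty:=\begin{cases}h_*&\text{if }\frac12<H<\frac23,\\ H&\text{otherwise},\end{cases}
\qquad
h_0:=\begin{cases}H&\text{if } H\le\frac23,\\ h_*&\text{if }\frac23<H<\frac34 .\end{cases}
\]

We begin with dimension one.

\begin{lemma}\label{lem:var1}
Let $d=1$ and $H\ne\frac12$.
\begin{enumerate}
\item[(i)] For $t\ge1$ we have $\E[D_t^2]\le Ct^{2-h_\infty}$. If $H>\frac23$ and $t,\ell\ge1$, then
\[
\sup_{s\le t}\E[(R_s^\ell)^2]\le C\,t\,\ell^{\frac1H-1}.
\]
\item[(ii)] Let $H<\frac34$ and $V=\beta p_\varepsilon$. For $t,\ell\in(0,1]$,
\[
\E[D_t^2]\le Ct^{2-h_0},\qquad \E[(R_t^\ell)^2]\le C\ell^c,
\]
with constants that depend only on $H$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(c), it is enough to bound $\Ec=N(f)^2$. We take $\lambda=1/t$, except for the last estimate in (ii), where we take $\lambda=1$. The function $\varphi$ is $1$ in the case of $D$, and it satisfies $|\varphi(q)|\le1\wedge\ell^2q^2$ in the case of $R^\ell$.

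Suppose first that $H<\frac12$. By Lemma \ref{lem:basic}(a),
\[
\Ec\le\Ip{f,(\lambda+\Theta)^{-1}f}=\int\varphi(q)^2\int_0^\infty e^{-\lambda s}e^{-\frac12q^2\E[(B_s^J)^2]}\,\dd s\;m_J(\dd q).
\]
As $J\to\infty$, the right-hand side converges to a limit that is at most
\[
C\sup\hat V\int_\R\frac{\varphi(q)^2}{\lambda+|q|^{1/H}}\,\dd q .
\]
This is $O(\lambda^{H-1})$ in the case of $D$. It is $O(\ell^c)$ in the case of $R^\ell$ with $\lambda=1$.

Suppose now that $H>\frac12$. Let $h=h_\infty$ in case (i) and $h=h_0$ in case (ii), and put $f_k:=(\Pi_{2k}-\Pi_k)f$. By \eqref{balls}, Lemma \ref{lem:basic}(a) and Lemma \ref{lem:high},
\begin{equation}\label{shell}
N(\Pi_kf)\le C\lambda^{-\frac12}k^{\frac d2}\sup_{|q|\le k}|\varphi(q)|,\qquad
N(f_k)\le Ck^{\frac d2-\frac1{2h}}\sup_{|q|\le2k}|\varphi(q)| .
\end{equation}
The second bound holds for $k\le1$ in case (i), and for $k\ge1$ in case (ii). In case (i), any part of $f$ supported in $\{|q|>1\}$ has seminorm at most $C$, by \eqref{base}.

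For $D$, use the first bound in \eqref{shell} at $k=\lambda^h$ and the second at $k=2^l\lambda^h$, $l\ge0$. Since $h<1$, the sum is geometric and gives $N(f)\le C\lambda^{(h-1)/2}$.

For $R^\ell$, the sum of $k^{\frac12-\frac1{2h}}(1\wedge\ell^2k^2)$ over dyadic $k$ is at most $C\ell^{\frac1{2h}-\frac12}$. This proves (i). It also proves (ii), because there $N(\Pi_1f)\le C\ell^2$.
\end{proof}

In higher dimensions the variance is linear in time, up to a logarithm in one case.

\begin{lemma}\label{lem:var2}
Let $d\ge2$, $H\ne\frac12$ and $t\ge2$. Then
\[
\E[|D_t|^2]\le\begin{cases}Ct(\log t)^C&\text{if } d=2\text{ and } H<\frac12,\\ Ct&\text{otherwise}.\end{cases}
\]
If $d\ge3$ and $H<\frac12$, then also $\sup_{s\le t}\E[|D_s|^2]\ge ct$.
\end{lemma}

\begin{proof}
Take $\lambda=1/t$ and $\varphi=1$. By symmetry, all coordinates of $D_t$ have the same variance. If $H>\frac12$, then \eqref{shell} holds for $k\le1$ with $h=h_\infty>\frac1d$. Summing over dyadic $k\le1$ and using \eqref{base}, we get $N(f)\le C$.

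Let $H<\frac12$. We use the notation introduced before Lemma \ref{lem:fast}. By part (c) of that lemma and by Lemma \ref{lem:low},
\[
N(f)\le C+N(\bar f^\sharp)\le C\Lambda^C .
\]
Together with Lemma \ref{lem:basic}(c), this proves the upper bounds.

For the lower bound, observe that $A_-\bar f=0$. By \eqref{balls}, we have $\Norm{\Pi_kA_+\bar f}\le Ck^{d/2}$ for $k\ge\lambda^{1/2}$. So for $d\ge3$, Lemma \ref{lem:low} gives $N((A_+\bar f)^\sharp)\le C$, and Lemma \ref{lem:fast}(b) gives
\[
N(\Kc\bar f^\sharp)+\Norm{(\lambda+\Theta)^{1/2}\bar f^\sharp}\le C .
\]
Since $\Ip{f,\bar f^\sharp}\ge c$, Lemma \ref{lem:basic}(b) yields $\Ec\ge c$. We conclude with Lemma \ref{lem:basic}(c).
\end{proof}

\section{Limit behavior of \texorpdfstring{$X$}{X}}\label{sec:limit}

Our first theorem says that above $H_c$ the self-interaction is invisible at the scale of the noise.

\begin{theorem}\label{thm:first}
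Let $H>H_c$. For $t\ge0$,
\[
\E[|X_t-B_t|^2]\le Ct^{2-H}\quad\text{if } d=1,\qquad \E[|X_t-B_t|^2]\le Ct\quad\text{if } d\ge2 .
\]
Moreover, $T^{-H}\sup_{t\le T}|X_t-B_t|\to0$ almost surely as $T\to\infty$. In particular, for $\Q$-almost every $\xi$, the process $\{T^{-H}X_{Tt}\}_{t\ge0}$ converges in law to $B$ in $C([0,\infty);\R^d)$.
\end{theorem}

\begin{proof}
The moment bounds follow from Lemmas \ref{lem:var1} and \ref{lem:var2} for large $t$, and from \eqref{orth} for small $t$. Let $r:=2-H$ if $d=1$, and let $r\in(1,2H)$ be arbitrary if $d\ge2$. In both cases $1<r<2H$. For $d=1$ this is exactly the condition $H>\frac23$. By stationarity of the increments,
\begin{equation}\label{incr}
\E[|D_t-D_s|^2]\le C|t-s|^r\qquad\text{for all } s,t\ge0 .
\end{equation}
Kolmogorov's criterion and scaling give $\E[\sup_{t\le T}|D_t|^2]\le CT^r$. The almost sure convergence follows from the Borel--Cantelli lemma along $T=2^n$. The last assertion is a consequence of Fubini's theorem and the self-similarity of $B$.
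\end{proof}

In dimension one the bound $t^{2-H}$ is attained, and the correction has an explicit limit. Let $L$ be the local time of $B$, let $W$ be an independent two-sided Brownian motion, and define
\[
S_t:=\int_\R L_t(x)\,W(\dd x).
\]
This is fractional Brownian motion in Brownian scenery \cite{KS,CS}.

\begin{theorem}\label{thm:second}
Let $d=1$ and $\frac23<H<1$. Then, in $C([0,\infty);\R^2)$,
\[
\Big\{\big(T^{-H}X_{Tt},\ T^{\frac H2-1}(X_{Tt}-B_{Tt})\big)\Big\}_{t\ge0}\stackrel{Law}{\to}\Big\{\big(B_t,\ \hat V(0)^{\frac12}S_t\big)\Big\}_{t\ge0},\qquad\text{when } T\to\infty .
\]
In addition,
\[
\lim_{T\to\infty}T^{H-2}\,\E[(X_T-B_T)^2]=\frac{\sqrt{2/\pi}\;\hat V(0)}{(1-H)(2-H)} .
\]
\end{theorem}

\begin{proof}
Tightness follows from \eqref{incr} and Theorem \ref{thm:first}, so we only need to identify the finite dimensional distributions. Fix $\delta>0$ and put $\ell:=\delta T^H$. By \eqref{Rdef},
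\begin{equation}\label{three}
-D_{Tt}=R^\ell_{Tt}+\int_0^{Tt}\!\!\int_0^s(p_{\ell^2}*V)'(X_s-X_u)\,\dd u\,\dd s+\int_0^{Tt}(p_{\ell^2}*\xi)(X_s)\,\dd s .
\end{equation}

\medskip\noindent\textit{Step I}\\
The first two terms in \eqref{three} are negligible. Indeed, for large $T$, Lemma \ref{lem:var1}(i) gives
\[
T^{H-2}\,\E[(R^\ell_{Tt})^2]\le C(1+t)\,\delta^{\frac1H-1}.
\]
Since $|(p_{\ell^2}*V)'|\le C\ell^{-2}$, the second term is at most $C\delta^{-2}t^2T^{2-2H}$. This is $o(T^{1-\frac H2})$ because $H>\frac23$.

\medskip\noindent\textit{Step II}\\
Define $\xi_T(x):=T^{H/2}(p_{\ell^2}*\xi)(T^Hx)$. This stationary Gaussian field is independent of $B$, and its spectral density is $(2\pi)^{-1}e^{-\delta^2q^2}\hat V(T^{-H}q)$. Hence it converges in law, locally uniformly, to $\hat V(0)^{1/2}\,p_{\delta^2}*\dot W$. The last term in \eqref{three}, multiplied by $T^{\frac H2-1}$, equals $\int_0^t\xi_T(T^{-H}X_{Ts})\dd s$. By Theorem \ref{thm:first}, it converges in law, jointly with $T^{-H}X_{T\cdot}$, to
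\[
\hat V(0)^{\frac12}\int_0^t(p_{\delta^2}*\dot W)(B_s)\,\dd s=\hat V(0)^{\frac12}\int_\R(p_{\delta^2}*L_t)(x)\,W(\dd x).
\]

\medskip\noindent\textit{Step III}\\
We have
\[
\E\int_\R L_t(x)^2\dd x=\int_{[0,t]^2}\frac{\dd u\,\dd s}{\sqrt{2\pi}\,|s-u|^H}=\frac{\sqrt{2/\pi}\;t^{2-H}}{(1-H)(2-H)} .
\]
So the limit found in Step II converges in $L^2$ to $\hat V(0)^{1/2}S_t$ as $\delta\to0$. With Step I and the symmetry of $W$, this proves the convergence in law. Finally, by Lemma \ref{lem:stat}, the variable $T^{\frac H2-1}\int_0^T(p_{\ell^2}*\eta_s)(0)\dd s$ has $L^4$-norm at most $C\delta^{-1/2}$. Its second moment therefore converges. Letting $\delta\to0$ gives the limit of the variance.
\end{proof}

The following theorem shows that the threshold $H_c$ cannot be lowered, and describes the size of the polymer at and below it.

\begin{theorem}\label{thm:size}
For all sufficiently large $t$ and $R$, the following statements hold.
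\begin{enumerate}
\item[(i)] For every $d$ and $H$,
\[
\Pb\Big[\max_{s\le t}|X_s|\le R\Big]\le CR^{\frac{d+2}2}t^{-1},\qquad \varrho_t\ge c\,t^{\frac2{d+2}} .
\]
In particular, $t^{-H}\max_{s\le t}|X_s|\to\infty$ in probability when $H<\frac2{d+2}$.
\item[(ii)] If $d=1$, $H\le\frac23$ and $H\ne\frac12$, then $ct^{2/3}\le\varrho_t\le Ct^{1-h_\infty/2}$. The two exponents coincide at $H=\frac23$.
\item[(iii)] If $d=2$ and $H<\frac12$, then $c\sqrt t\le\varrho_t\le C\sqrt t\,(\log t)^C$.
\item[(iv)] If $d\ge3$ and $H<\frac12$, then $c\sqrt t\le\varrho_t\le C\sqrt t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_R$ be the function given by Lemma \ref{lem:occ}. On the event $\{\max_{s\le t}|X_s|\le R/2\}$ we have $\int_0^t\psi_R(X_u)\dd u\ge ct$. The first bound in (i) then follows from \eqref{occ}. In general,
\[
\mathbf 1_{\{|X_t|\le R\}}\int_0^t\psi_R(X_u)\dd u\ \ge\ ct-Ct\,\mathbf 1_{\{|X_t|>R\}}-C\int_0^t\mathbf 1_{\{|X_u|>R/2\}}\dd u .
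\]
Taking expectations and using Chebyshev's inequality, we obtain
\[
ct-Ct\,\varrho_t^2R^{-2}\le CR^{\frac{d+2}2}.
\]
Choose $R=R_0+C'\varrho_t$ with $C'$ large. This gives the second bound in (i). Parts (ii), (iii) and (iv) follow from (i), identity \eqref{orth}, and Lemmas \ref{lem:var1} and \ref{lem:var2}.
\end{proof}

We end this section by removing the smoothing. Let $d=1$ and $\beta>0$, and let $W$ be a two-sided Brownian motion independent of $B$. Let $X^\varepsilon$ solve \eqref{sde} with $V=\beta p_\varepsilon$ and $\xi=\sqrt\beta\,p_{\varepsilon/2}*\dot W$. This field has the covariance \eqref{cov}.

\begin{theorem}\label{thm:uv}
Let $H<\frac34$ and $H\neq\frac12$. The laws of $(X^\varepsilon,B,W)$, $0<\varepsilon\le1$, are tight for locally uniform convergence. Every limit point $(X,B,W)$ as $\varepsilon\to0$ satisfies, for all $t\ge0$,
\[
X_t=B_t-\lim_{\delta\to0}\Big(\sqrt\beta\int_0^t(p_\delta*\dot W)(X_s)\,\dd s+\beta\,\alpha_{\delta,t}(X)\Big),
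\]
where the limit is in $L^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:var1}(ii) and stationarity, the increments of $X^\varepsilon-B$ satisfy \eqref{incr} for $|t-s|\le1$, with $r=2-h_0>1$ and a constant independent of $\varepsilon$. This proves tightness. By the same lemma and \eqref{Rdef} with $\ell^2=\delta\le1$,
\[
\E\Big[\Big(X^\varepsilon_t-B_t+\sqrt\beta\int_0^t(p_{\delta+\varepsilon/2}*\dot W)(X^\varepsilon_s)\,\dd s+\beta\,\alpha_{\delta+\varepsilon,t}(X^\varepsilon)\Big)^2\Big]\le C(1+t)^2\delta^c .
\]
Fix $\delta$ and let $\varepsilon\to0$ along a convergent subsequence. The law of $W$ does not depend on $\varepsilon$, so the smooth field $p_{\delta+\varepsilon/2}*\dot W$ converges to $p_\delta*\dot W$ jointly with the triple, locally uniformly. By Fatou's lemma, the displayed inequality holds for the limit, with $\varepsilon=0$. It remains to let $\delta\to0$.
\end{proof}

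\section{Technical lemmas}\label{sec:tech}

Lemmas \ref{lem:corr} and \ref{lem:high} concern $H>\frac12$. The first constructs a corrector from one band of the noise, and the second closes the resulting hierarchy. Lemmas \ref{lem:fast} and \ref{lem:low} do the same for $H<\frac12$. Lemma \ref{lem:occ} is the occupation estimate used in Theorem \ref{thm:size}.

For $H>\frac12$ we work with polynomials in $(z,\eta)$, and degree means total degree. The operators $P$, $a$ and $a^*$ act on $\eta$ only, so they commute with $\Theta$. We will repeatedly use two cases of Lemma \ref{lem:basic}(a). First, $N(g)\le\lambda^{-1/2}\Norm g$ for all $g$. Second, $N(g)\le\theta^{-1/2}\Norm g$ when $g$ lies in the spectral subspace $\{\Theta>\theta\}$.

\begin{lemma}\label{lem:corr}
Let $H>\frac12$, $\lambda\le\theta\le2^{J-1}$ and $k>0$. Let $g$ be a polynomial of degree at most $n$ with $\Pi_kg=0$. There is a polynomial $u$ of degree at most $n+1$, lying in $\{\Theta>\theta\}$, whose kernels in the momenta vanish wherever those of $g$ do, and such that
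\begin{gather}
k\Norm u+\Norm{\nabla u}\le C\theta^{H-1}\Norm g,\label{unorm}\\
N(g)\le Cn\big(\theta^{-\frac12}+\theta^{H-\frac12}k^{-1}\big)\Norm g+N(\Ac u).\label{corr}
\end{gather}
\end{lemma}

\begin{proof}
Let $g_1$ be the projection of $g$ on $\{\Theta\le\theta\}$. Then $N(g-g_1)\le\theta^{-1/2}\Norm g$, and $g_1$ does not depend on the variables $z_j$ with $\theta_j>\theta$. Split $Z=Z_{\rm lo}+Z_{\rm mid}+Z_{\rm hi}$ according to whether $\theta_j\le\theta$, $\theta<\theta_j\le2\theta$ or $\theta_j>2\theta$. Let $w$ be the multiple of $Z_{\rm mid}$ that satisfies $\E[Z_{\rm mid}^iw^l]=\delta_{il}$. By \eqref{bands}, $\Norm w\le C\theta^{H-1}$. Define
\[
F:=\Delta^{-1}g_1,\qquad u:=\sum_lw^l\,\nabla_lF .
\]
Since $w$ is independent of $F$, the bound \eqref{unorm} holds, and $u$ lies in $\{\theta<\Theta\le3\theta\}$. Moreover $\Ip{f,u}=0$, because $f$ does not depend on $z$. Lemma \ref{lem:basic}(b) gives
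\[
N(\Kc u)\le2\theta^{\frac12}\Norm u\le C\theta^{H-\frac12}k^{-1}\Norm g .
\]
On the other hand, $\Kc u=\Ac u+g_1+r_1+r_2$, where
\[
r_1:=\sum_{i,l}\big(Z_{\rm lo}^iw^l+Z_{\rm mid}^iw^l-\delta_{il}\big)\nabla_i\nabla_lF,\qquad
r_2:=\sum_{i,l}Z_{\rm hi}^iw^l\,\nabla_i\nabla_lF .
\]
Note that $\Norm{\nabla_i\nabla_lF}\le\Norm g$. The term $r_1$ has mean zero with respect to the middle band, so it lies in $\{\Theta>\theta\}$. Multiplication by $Z^i_{\rm lo}$ has norm at most $C\sqrt n\,\theta^{1-H}$ on the polynomials involved, by \eqref{bands}. Hence $\Norm{r_1}\le Cn\Norm g$ and $N(r_1)\le Cn\theta^{-1/2}\Norm g$.

The term $r_2$ is an orthogonal sum over the indices $j$ with $\theta_j>2\theta$, and the $j$th summand lies in $\{\Theta\ge\theta_j\}$. By Lemma \ref{lem:basic}(a) and \eqref{bands},
\[
N(r_2)^2\le C\theta^{2H-2}\Norm g^2\sum_{\theta_j>\theta}\frac{\sigma_j^2}{\theta_j}\le C\theta^{-1}\Norm g^2 .
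\]
Adding these estimates gives \eqref{corr}.
\end{proof}

Taking $\theta=k=1$ and using \eqref{Abound}, we obtain for $\lambda\le1$
\begin{equation}\label{base}
N(g)\le Cn\Norm g\qquad\text{if } g \text{ has degree at most } n \text{ and } \Pi_1g=0 .
\end{equation}

Let $\Cc_n(k)$ be the space of polynomials $g$ of degree at most $n$ such that $\Pi_kg=0$ and every momentum in the kernels of $g$ has modulus at most $nk$.

\begin{lemma}\label{lem:high}
Let $H>\frac12$, and consider one of the following two cases.
\begin{enumerate}
\item[(i)] $\lambda\le1$, $I=(0,1]$ and $h=h_\infty$.
\item[(ii)] $d=1$, $H<\frac34$, $\lambda\ge1$, $I=[1,\infty)$ and $h=h_0$.
\end{enumerate}
Then
\[
N(g)\le Ck^{-\frac1{2h}}\Norm g\qquad\text{for all } k\in I \text{ and } g\in\Cc_4(k).
\]
In case (ii), the constant depends only on $H$ and $\sup\hat V$.
\end{lemma}

\begin{proof}
In both cases $m_J(|q|\le k)\le Ck$ for all $k>0$. Apart from \eqref{base}, which is needed only in case (i), this is the only property of $m_J$ that we use. Let $K_n$ be the smallest constant, at least $1$, such that $N(g)\le K_nk^{-\frac1{2h}}\Norm g$ for all $k\in I$ and $g\in\Cc_n(k)$. Since $\Cc_n(k)=\{0\}$ for $k\ge nJ$,
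\begin{equation}\label{apriori}
K_n\le1+\lambda^{-\frac12}(nJ)^{\frac1{2h}} .
\end{equation}

\medskip\noindent\textit{Step I}\\
We choose the band. Put $\theta:=k^\gamma$, where $\gamma:=1/H$ if $h=H$ and $\gamma:=2/(2-h)$ otherwise. We claim that, for $k\in I$,
\begin{equation}\label{expo}
k\le\theta^h,\qquad \theta^{-\frac12}+\theta^{H-\frac12}k^{-1}+\theta^{H-\frac{3-h}2}\le3k^{-\frac1{2h}} .
\end{equation}
If $h=H$, then $k=\theta^h$, and the first two terms of the sum equal $k^{-\frac1{2h}}$. The third equals $k^{-\frac1{2h}}k^{\frac{3H-2}{2H}}$, and the last factor is at most $1$. Indeed, $H\ge\frac23$ in case (i) and $H\le\frac23$ in case (ii).

If $h=h_*$, then the last two terms equal $k^{-\frac{3-2H-h}{2-h}}$, which is $k^{-\frac1{2h}}$ by \eqref{root}. Furthermore, $\gamma h\le1$ in case (i) and $\gamma h\ge1$ in case (ii). This gives $k\le\theta^h$, and hence also the bound on the first term.

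\medskip\noindent\textit{Step II}\\
We prove that
\begin{equation}\label{rec1}
K_n\le Cn^CK_{n+2}^h\qquad\text{for } 4\le n\le J .
\end{equation}
Write $K:=K_{n+2}$, and take a nonzero $g\in\Cc_n(k)$. If $\theta<\lambda$, then $N(g)\le\theta^{-1/2}\Norm g$, which suffices by \eqref{expo}. Otherwise $\lambda\le\theta\le J^{2\gamma}\le2^{J-1}$, and we let $u$ be given by Lemma \ref{lem:corr}. In view of \eqref{corr} and \eqref{expo}, it is enough to show that
\begin{equation}\label{goal}
N(\Ac_\pm u)\le Cn^CK^h\,\theta^{H-\frac{3-h}2}\Norm g .
\end{equation}

The kernels of $u$ have at most $n$ momenta, each of modulus at most $nk$. Therefore
\[
\Norm{\Ac_-u}\le C\,n^2k\,\sqrt n\,(nk)^{\frac12}\Norm u\le Cn^3k^{\frac12}\theta^{H-1}\Norm g .
\]
Since $\Ac_-u$ lies in $\{\Theta>\theta\}$ and $k\le\theta^h$, this proves \eqref{goal} for $\Ac_-$.

To treat $\Ac_+u=\sum_la^*(e_l)\nabla_lu$, put $\kappa:=2n^2K^{2h}\theta^h$, so that $\kappa\ge2n^2k$. We split $\Ac_+u$ according to the modulus of the created momentum $q$. The part with $|q|\le\kappa$ lies in $\{\Theta>\theta\}$. Its seminorm is at most
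\[
C\theta^{-\frac12}\sqrt n\,\kappa^{\frac12}\Norm{\nabla u}\le Cn^2K^h\theta^{\frac{h-1}2}\Norm{\nabla u} .
\]
Next let $k'=2^{l-1}\kappa$ with $l\ge0$, and consider the part with $2k'<|q|\le4k'$. Its norm is at most $C\sqrt{nk'}\Norm{\nabla u}$. Its total momentum has modulus greater than $2k'-n^2k\ge k'$, and each of its momenta has modulus at most $4k'$. So it belongs to $\Cc_{n+2}(k')$. By the definition of $K$, the parts with $k'\in I$ contribute at most
\[
C\sqrt n\,K\sum_{k'}(k')^{\frac12-\frac1{2h}}\Norm{\nabla u}\le C\sqrt n\,K\kappa^{\frac{h-1}{2h}}\Norm{\nabla u}\le C\sqrt n\,K^h\theta^{\frac{h-1}2}\Norm{\nabla u} .
\]
In case (ii), every $k'$ belongs to $I$. In case (i), the sum of the parts with $k'>1$ is annihilated by $\Pi_1$. By \eqref{base} it contributes at most $Cn^2\Norm{\nabla u}$, and in this case $\theta^{\frac{h-1}2}\ge1$. Using \eqref{unorm}, we obtain \eqref{goal} for $\Ac_+$.

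\medskip\noindent\textit{Step III}\\
Iterating \eqref{rec1} $M:=\lfloor J/2\rfloor-1$ times gives
\[
\log K_4\le\sum_{j\ge0}h^j\log\big(C(4+2j)^C\big)+h^M\log K_{4+2M} .
\]
The series converges because $h<1$. By \eqref{apriori}, the last term is at most $1$ when $J\ge J_0$.
\end{proof}

We turn to $H<\frac12$ and $\lambda\le1$. For a polynomial $g$ in $\eta$ alone, write $g^\sharp:=\tau_Yg$. Let
\[
\omega(q):=\E[e^{\ii q\cdot(Z-Y)}]=\exp\Big(-\tfrac12|q|^2\sum_{\theta_j>1}\sigma_j^2\Big),
\]
and define
\[
A_l:=a(\omega e_l),\qquad A_+:=\sum_lA_l^*\nabla_l,\qquad A_-:=\sum_l\nabla_lA_l,\qquad \bar f:=I_1(\omega e_1).
\]
The operators $A_\pm$ satisfy \eqref{Abound}. The measure $m_J$ is invariant under permutations and sign changes of the coordinates. Hence $[A_i,A_l^*]=c_J\delta_{il}$, where $c_J:=d^{-1}\int\omega^2\dd m_J$. By \eqref{slow}, $c\le c_J\le C$.

\begin{lemma}\label{lem:fast}
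Let $H<\frac12$ and $\lambda\le1$, and let $g,u$ be polynomials in $\eta$.
\begin{enumerate}
\item[(a)] If $k\le1$ and $\Pi_kg=0$, then $N(g^\sharp)\le Ck^{-\frac1{2H}}\Norm g$.
\item[(b)] If $u$ has degree at most $n$, then
\[
N\big(\Kc u^\sharp+(A_+u+A_-u)^\sharp\big)+\Norm{(\lambda+\Theta)^{1/2}u^\sharp}\le C\sqrt n\,(\Norm u+\Norm{\nabla u}).
\]
\item[(c)] If $\varphi=1$, then $N(f-\bar f^\sharp)\le C$ and $\Ip{f,\bar f^\sharp}=c_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\Ip{g^\sharp,(\lambda+\Theta)^{-1}g^\sharp}=\int_0^\infty e^{-\lambda t}\Big\langle g,\ \exp\Big(-\frac{|P|^2}{2d}\,\E[|Y_t-Y_0|^2]\Big)g\Big\rangle\,\dd t .
\]
By \eqref{slow}, this is at most $(1+Ck^{-1/H}+\lambda^{-1}e^{-\lambda2^{J-1}})\Norm g^2$. Part (a) follows from Lemma \ref{lem:basic}(a).

Conjugation by $\tau_y$ replaces $e_l$ by $e_le^{\ii q\cdot y}$ in $\Ac_\pm$. So the average of
\[
\Kc u^\sharp=\tau_Y\tau_{Z-Y}\Ac\tau_{Y-Z}u
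\]
over the fast variables is $-(A_+u+A_-u)^\sharp$. A function with mean zero over the fast variables lies in $\{\Theta>1\}$. The first term in (b) is therefore at most $\Norm{\Kc u^\sharp}$, which we bound by \eqref{Abound}. For the second term, use \eqref{slow} and the identity
\[
\Ip{u^\sharp,\Theta u^\sharp}=\sum_{\theta_j\le1}\theta_j\sigma_j^2\,\Norm{\nabla u}^2 .
\]
Finally, (c) holds because $\bar f^\sharp$ is the average of $f$ over the fast variables.
\end{proof}

Put $\Lambda:=1+\log(1/\lambda)$ if $d=2$, and $\Lambda:=1$ if $d\ge3$.

\begin{lemma}\label{lem:low}
Let $d\ge2$, $H<\frac12$ and $\lambda\le1$. Let $g$ be a polynomial in $\eta$ of degree at most $2$ such that $\Norm g\le1$ and $\Norm{\Pi_kg}\le k^{d/2}$ for $\lambda^{1/2}\le k\le1$. Then $N(g^\sharp)\le C\Lambda^C$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of dyadic numbers $2^{-l}$ in $[\lambda^{1/2},1]$. Let $K_n$ be the smallest constant, at least $1$, such that $N(g^\sharp)\le K_nk^{-1}\Norm g$ whenever $k\in\mathcal D$, $g$ has degree at most $n$, and $\Pi_kg=0$. Then $K_n\le\lambda^{-1/2}$ for all $n$.

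Decompose a polynomial $g$ of degree at most $n$ into dyadic shells of $|P|$. Use the bound $\lambda^{-1/2}$ on $\{|P|\le\min\mathcal D\}$. On the other shells use Lemma \ref{lem:fast}(a) and the definition of $K_n$. This gives
\begin{equation}\label{sum}
N(g^\sharp)\le C\Norm g+C\sum_{k\in\mathcal D}\min\big(k^{-\frac1{2H}},K_nk^{-1}\big)\Norm{\Pi_kg} .
\end{equation}
For $g$ as in the statement, the right-hand side is at most $C\Lambda K_2$. So it suffices to prove that $K_2\le C\Lambda^C$.

\medskip\noindent\textit{Step I}\\
Let $k\in\mathcal D$ with $k<1$, and let $g=(\Pi_{2k}-\Pi_k)g$ have degree at most $n$. Define
\[
F:=\Delta^{-1}g,\qquad u:=A_+F .
\]
Then $\Norm u+\Norm{\nabla u}\le C\sqrt n\,k^{-1}\Norm g$. The polynomial $u$ has no component in the chaoses of order $0$ and $1$, so $\Ip{f,u^\sharp}=0$. By Lemmas \ref{lem:basic}(b) and \ref{lem:fast}(b),
\[
N\big((A_+u+A_-u)^\sharp\big)\le Cnk^{-1}\Norm g .
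\]
The commutation relation for $A_i$ and $A_l^*$ gives
\[
A_+u+A_-u=c_Jg+r,\qquad r:=A_+^2F+\sum_{i,l}\nabla_iA_l^*A_i\nabla_lF .
\]
In particular $\Norm r\le Cnk^{-1}\Norm g$, by \eqref{Abound}.

\medskip\noindent\textit{Step II}\\
We claim that, for $k'\in\mathcal D$,
\begin{equation}\label{rlow}
\Norm{\Pi_{k'}r}\le Cn\,(k+k')(k')^{\frac d2}\,k^{-1}\Norm g .
\end{equation}
Consider first the second term of $r$. We have $\Norm{A_i\nabla_lF}\le C\sqrt n\,k^{-1}\Norm g$. Under $\Pi_{k'}$, the momentum created by $A_l^*$ is confined to a ball of radius $k'$, and $\nabla_i$ is bounded by $k'$. So \eqref{balls} gives the required bound for this term.

The kernel of $A_+^2F$ is the symmetrization of the product of the kernel of $F$ and
\[
\omega(q_1)\omega(q_2)\,\big(\hat q_2\cdot(P+q_1)\big)(\hat q_1\cdot P).
\]
Here $q_1,q_2$ are the created momenta, $\hat q:=q/|q|$, and $P$ is the total momentum of $F$. Symmetrizing first in $q_1$ and $q_2$, we may replace this factor by
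\[
\omega(q_1)\omega(q_2)\Big((\hat q_1\cdot P)(\hat q_2\cdot P)+\tfrac12(\hat q_1\cdot\hat q_2)\big((q_1+q_2)\cdot P\big)\Big).
\]
On the set $\{|P+q_1+q_2|\le k'\}$, this expression is bounded by $Ck(k+k')$. For each $P$, the set has $m_J\otimes m_J$-measure at most $C(k')^d$. Since $\Norm F\le k^{-2}\Norm g$, the claim follows.

\medskip\noindent\textit{Step III}\\
Write $K:=K_{n+2}$, and put
\[
b:=\frac1{2H}-1>0,\qquad \vartheta:=\frac{b}{b+d/2}<1 .
\]
Apply \eqref{sum} to $r$, which has degree at most $n+2$, and insert \eqref{rlow}. Separating $k'>k$ from $k'\le k$, we obtain
\begin{align*}
kN(g^\sharp)&\le Cn\Norm g\Big(1+\sum_{k'\in\mathcal D,\,k'>k}\min\big((k')^{-b},K(k')^{\frac d2}\big)+Kk\sum_{k'\in\mathcal D,\,k'\le k}(k')^{\frac d2-1}\Big)\\
&\le Cn\Norm g\big(K^\vartheta+\Lambda Kk^{\frac d2}\big).
\end{align*}
By Lemma \ref{lem:fast}(a), we also have $kN(g^\sharp)\le Ck^{-b}\Norm g$. Since $\min(k^{-b},\Lambda Kk^{d/2})\le(\Lambda K)^\vartheta$, the two bounds together give
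\[
kN(g^\sharp)\le Cn(\Lambda K)^\vartheta\Norm g .
\]
Now sum over shells, using Lemma \ref{lem:fast}(a) on $\{|P|>1\}$. We conclude that
\[
K_n\le Cn(\Lambda K_{n+2})^\vartheta\qquad\text{for all } n\ge1 .
\]
Because $K_n\le\lambda^{-1/2}$ for all $n$, iteration yields
\[
\log K_2\le\sum_{j\ge0}\vartheta^j\log\big(C(2+2j)\Lambda\big)\le C+C\log\Lambda ,
\]
as required.
\end{proof}

The last lemma concerns the original equation \eqref{sde}, for any $d$ and $H$. It uses nothing about the driving process beyond Lemma \ref{lem:stat}.

\begin{lemma}\label{lem:occ}
There is $R_0\geq1$ with the following property. For every $R\ge R_0$ there is a function $\psi_R$ on $\R^d$ such that $|\psi_R|\le C$, $\psi_R\ge c$ on $\{|y|\le R/2\}$, and, for all $t\ge0$,
\begin{equation}\label{occ}
\E\Big[\mathbf 1_{\{|X_t|\le R\}}\Big|\int_0^t\psi_R(X_u)\,\dd u\Big|\Big]\le CR^{\frac{d+2}2} .
\end{equation}
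\end{lemma}

\begin{proof}
Let $\phi$ be a smooth compactly supported function on $\R^d$ whose Laplacian equals $1$ on the unit ball, and put $\phi_R(x):=R^2\phi(x/R)$. For a vector field $\zeta$, define
\[
\Gamma(\zeta):=-\int_{\R^d}\zeta(x)\cdot\nabla\phi_R(x)\,\dd x .
\]
Let $\psi_R(y):=\Gamma(\nabla V(\cdot-y))$. Integration by parts shows that $\psi_R$ is the convolution of $V$ with the Laplacian of $\phi_R$. It is bounded, and it is at least $\hat V(0)/2$ on $\{|y|\le R/2\}$ when $R$ is large. By the definition of $\eta_t$,
\[
\int_0^t\psi_R(X_u)\,\dd u=\Gamma(\eta_t(\cdot-X_t))-\Gamma(\xi).
\]
The field $y\mapsto\Gamma(\xi(\cdot-y))$ is stationary and Gaussian. By \eqref{cov} and Plancherel's theorem, its derivatives of order $j\ge0$ have variance at most $C_jR^{d+2-2j}$. Sobolev's inequality on a ball of radius $R$ then gives
\[
\E\Big[\sup_{|y|\le R}|\Gamma(\xi(\cdot-y))|\Big]\le CR^{\frac{d+2}2} .
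\]
By Lemma \ref{lem:stat}, the same bound holds with $\eta_t$ in place of $\xi$. This proves \eqref{occ}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{APP} D. J. Amit, G. Parisi and L. Peliti. Asymptotic behavior of the ``true'' self-avoiding walk. \emph{Phys. Rev. B} 27 (1983).

\bibitem{BJMV} R. Bakhshizada, S. Janu\v{s}onis, R. Metzler and T. Vojta. Mean-field theory of myopic self-avoiding fractional Brownian motion. arXiv:2606.13972.

\bibitem{CG} G. Cannizzaro and H. Giles. An invariance principle for the 2d weakly self-repelling Brownian polymer. arXiv:2403.06730.

\bibitem{CC} P. Carmona and L. Coutin. Fractional Brownian motion and the Markov property. \emph{Electron. Comm. Probab.} 3 (1998).

\bibitem{CS} S. Cohen and G. Samorodnitsky. Random rewards, fractional Brownian local times and stable self-similar processes. \emph{Ann. Appl. Probab.} 16 (2006).

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367 (2015).

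\bibitem{DR} R. Durrett and L. C. G. Rogers. Asymptotic behavior of Brownian polymers. \emph{Probab. Theory Related Fields} 92 (1992).

\bibitem{GG} H. Giles and L. Gr\"afner. Construction of the 1d self-repelling Brownian polymer. arXiv:2509.05286.

\bibitem{HTV} I. Horv\'ath, B. T\'oth and B. Vet\H{o}. Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\ge3$. \emph{Probab. Theory Related Fields} 153 (2012).

\bibitem{JN} A. Jaramillo and D. Nualart. Asymptotic properties of the derivative of self-intersection local time of fractional Brownian motion. \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{JM} P. Jung and G. Markowsky. On the Tanaka formula for the derivative of self-intersection local time of fractional Brownian motion. \emph{Stochastic Process. Appl.} 124 (2014).

\bibitem{KS} H. Kesten and F. Spitzer. A limit theorem related to a new class of self similar processes. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).

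\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004).

\bibitem{NRW} J. R. Norris, L. C. G. Rogers and D. Williams. Self-avoiding random walk: a Brownian motion model with local time drift. \emph{Probab. Theory Related Fields} 74 (1987).

\bibitem{RW} L. C. G. Rogers and J. B. Walsh. Local time and stochastic area integrals. \emph{Ann. Probab.} 19 (1991).

\bibitem{Ro} J. Rosen. Derivatives of self-intersection local times. \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer (2005).

\bibitem{TTV} P. Tarr\`es, B. T\'oth and B. Valk\'o. Diffusivity bounds for 1D Brownian polymers. \emph{Ann. Probab.} 40 (2012).

\bibitem{TV} B. T\'oth and B. Valk\'o. Superdiffusive bounds on self-repellent Brownian polymers and diffusion in the curl of the Gaussian free field in $d=2$. \emph{J. Stat. Phys.} 147 (2012).

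\bibitem{TW} B. T\'oth and W. Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} 111 (1998).

\bibitem{YSL} L. Yan, Y. Sun and Y. Lu. On the linear fractional self-attracting diffusion. \emph{J. Theoret. Probab.} 21 (2008).

\bibitem{Yu} Q. Yu. Higher-order derivative of self-intersection local time for fractional Brownian motion. \emph{J. Theoret. Probab.} 34 (2021).

\end{thebibliography}

\end{document}
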